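\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\bU}{\mathbf U}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\tC}{\tilde C}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{Quantized mixed tensor space and Schur--Weyl duality in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the natural module of $U_q(\mathfrak{gl}_n)$ and let $B$ be the
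image of the quantized walled Brauer algebra in the endomorphisms of
$Q=V^{\otimes r}\otimes {V^*}^{\otimes s}$. Dipper, Doty and Stoll proved that
$\End_B(Q)$ is the image of the quantum group. We extend this to the groups
$\Ext^i_B(Q,Q)$. For every field, every $q$ and all $r,s$ we find the largest
range of degrees in which they vanish for all $n$. We also find the first
nonvanishing degree for each individual $n$, apart from at most five values
depending only on the quantum characteristic. The vanishing results lift to
arbitrary commutative rings. For $s=0$ no value of $n$ is excluded, and we
obtain the dominant dimension of every $q$-Schur algebra relative to tensor
space, which was left open by Cruz and Erdmann.
\end{abstract}
\end{frontmatter}

\section*{Introduction}
Schur--Weyl duality ties the representations of the general linear group to
those of the symmetric group: on a tensor power of the natural module $V$,
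each of the two actions generates the centralizer of the other. On mixed
tensor space $Q=V^{\otimes r}\otimes{V^*}^{\otimes s}$ the place of the
symmetric group is taken by the walled Brauer algebra. Here the duality was
established over $\mathbb C$ by Benkart et al.\ \cite{bchlls}, for generic $q$
by Kosuda and Murakami \cite{km}, and for any unit $q$ of any commutative ring
by Dipper, Doty and Stoll \cite{dds1,dds2}. If $B$ denotes the image of the
quantized walled Brauer algebra, the main theorem of \cite{dds2} identifies
$\End_B(Q)$ with the image $S_q(n;r,s)$ of the quantum group, the rational
$q$-Schur algebra.

That theorem describes the degree zero part of $\Ext^*_B(Q,Q)$. Over a field,
the first positive degree in which $\Ext^*_B(Q,Q)$ is nonzero is an odd number
$2d-1$, and $2d$ is the dominant dimension of $S_q(n;r,s)$ relative to $Q$
\cite{cruz,ce1}. The number $d$ measures how well the Ringel dual of
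$S_q(n;r,s)$ approximates $B$ \cite{cruz}. The bicentralizer property amounts
to $d\ge1$; see \cite{ksx,hx} for this point of view.

The values of $d$ that we have found in the literature all concern $s=0$. Let
$\ell$ be the quantum characteristic. For $n\ge r\ge\ell$ one has $d=\ell-1$, by
Fang and Koenig \cite{fk} and Fang and Miyachi \cite{fm}. Cruz \cite{cruz}
deduced that $d\ge\ell-1$ for all $n$. Cruz and Erdmann computed $d$ for $n=2$
in \cite{ce1}, where the range $2<n<r$ is left open, and for the classical
Schur algebra $S(p,2p)$ in characteristic $p$ in \cite{ce2}.

In this paper we compute $d$ for $s=0$ and all $n$, and we treat mixed tensor
space. Say $r\ge s$. One might expect the bound $d\ge\ell-1$ to persist, at
least when $r\ne s$, but it fails for two different reasons. If $0<s<\ell<r$,
the best bound valid for all $n$ is $\min(3,\ell-1)$. Thus for $\ell\ge4$ the
groups $\Ext^1,\dots,\Ext^4$ always vanish, while $\Ext^5$ need not, however
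large $\ell$ is. If $s\ge\ell$ and $n\ge2\ell+2$, then already $\Ext^1$ is
nonzero, so that in this range the theorem of \cite{dds2} is best possible.
Theorem~\ref{thm:uniform} gives the optimal bound independent of $n$ for all
$r,s,\ell$. Theorem~\ref{thm:exact} gives $d$ itself whenever
$n\notin\{\ell,\ell+1,2\ell-1,2\ell,2\ell+1\}$. For these five values we obtain
a complete answer when $s=0$ or $r<\ell$, but in general only bounds
(Remark~\ref{rem:open}).

The proof runs as follows. In Section~\ref{sec:weight} we use skew Howe duality
to realize $Q$ as a weight space of a tilting module for quantum
$\mathfrak{gl}_{r+s}$. Truncation gives a Ringel dual $C$ of $S_q(n;r,s)$ with a
tilting module $T$. Following \cite{cruz,ce1}, $d$ is the first degree in which
$T$ has an extension with a simple module lacking that weight. In
Section~\ref{sec:levi} we study such extensions over the Levi subalgebra of
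type $\mathfrak{gl}_s\times\mathfrak{gl}_r$, by means of the bar complex
familiar from \cite{akin,totaro}, and over a parabolic subalgebra. To get back
to $C$ we introduce in Section~\ref{sec:cover} an algebra $\tC$ mapping onto
$C$, whose modules include parabolic Verma modules. The discrepancy between the
two algebras first matters in degree three, which explains the number $3$
above. (It was suggested by the Gulliksen--Neg{\aa}rd resolution \cite{gn} of
the ideal of submaximal minors, which corresponds to $q=s=1$.)
Section~\ref{sec:lower} contains the lower bounds for $d$, and
Section~\ref{sec:upper} the matching upper bounds.

\section{Preliminaries}\label{sec:prelim}
Let $R$ be a commutative ring and $q\in R$ a unit. As in \cite{dds2}, $\bU$ is
the divided power form of $U_q(\mathfrak{gl}_n)$ over $R$, and $V=R^n$ is its
natural module. Let $Q=V^{\otimes r}\otimes{V^*}^{\otimes s}$, and let
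$B\subseteq\End_R(Q)$ be the algebra of operators coming from the quantized
walled Brauer algebra $\mathfrak B^n_{r,s}(q)$. The roles of $V$ and $V^*$ are
symmetric, so we assume throughout that $r\ge s$ and $r\ge1$.

\begin{thm}[\cite{dds1,dds2}]\label{thm:dds}
We have $B=\End_\bU(Q)$, and the annihilator of $Q$ in $\mathfrak B^n_{r,s}(q)$
is $R$-free of rank independent of $R$ and $q$. The algebra $\End_B(Q)$ is the
image $S_q(n;r,s)$ of $\bU$.
\end{thm}

Except in Theorem~\ref{thm:ring} and its proof, $R=K$ is a field. Define
$d=d(n;r,s)$ by
\[
2d-1=\inf\{i>0:\Ext^i_B(Q,Q)\neq0\}.
\]
Let $\ell\ge2$ be the least positive integer with $[\ell]_q=0$ in $K$. If there
is none, then $B$ is semisimple and $d=\infty$, so we assume that $\ell$ is
finite. Our main results are the next three theorems. Their proofs are
completed in Section~\ref{sec:upper}.

\begin{thm}\label{thm:uniform}
For every $n$ we have $\Ext^i_B(Q,Q)=0$ for $1\le i\le2\delta-2$, where
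\[
\delta=\begin{cases}
\infty&\text{if }s<r<\ell,\\
r&\text{if }s=r<\ell,\\
\ell-1&\text{if }s<\ell=r,\text{ or }s=0\text{ and }r\ge\ell,\\
\min(3,\ell-1)&\text{if }0<s<\ell<r,\\
1&\text{if }s\ge\ell.
\end{cases}
\]
This is optimal: in each case $d(n;r,s)=\delta$ for some $n$.
\end{thm}

\begin{thm}\label{thm:exact}
\begin{enumerate}
\item[(a)] Let $n<\ell$ or $r<\ell$. Then $d=r$ if $r=s$ and $\ell\mid n$, and
$d=\infty$ otherwise.
\item[(b)] Let $s=0$ and $r\ge\ell$. If $n>\ell$, then $d=\ell-1$. If $n=\ell$,
then $d=(\ell-1)r/\ell$ when $\ell\mid r$, and $d=\infty$ otherwise.
\item[(c)] Let $s\ge1$, $r\ge\ell$ and $n\ge\ell+2$. Then
\[
d=\begin{cases}
\ell-1&\text{if }s<\ell,\text{ and }r=\ell\text{ or }r+s\le n+1,\\
\min(3,\ell-1)&\text{if }s<\ell<r\text{ and }r+s\ge n+2,\\
\max(1,2\ell+1-n)&\text{if }r=s=\ell,\\
3&\text{if }s\ge\ell,\ r>\ell\text{ and }n\le2\ell-2,\\
1&\text{if }s\ge\ell\text{ and }n\ge2\ell+2.
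\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ring}
Let $R$ be any commutative ring, and let $d_R$ be the minimum of $d(n;r,s)$ over
the fields $R/\mathfrak m$, for $\mathfrak m$ a maximal ideal. Then
$\Ext^i_B(Q,Q)=0$ for $1\le i\le2d_R-2$. In other words,
$S_q(n;r,s)\to\mathrm{RHom}_B(Q,Q)$ induces isomorphisms on cohomology in all
degrees $\le2d_R-2$.
\end{thm}

For instance, if $r>s$ and $[\max(3,s)]_q!$ is invertible in $R$, then
$\Ext^i_B(Q,Q)=0$ for $1\le i\le4$ and all $n$.

We shall use the following standard facts about quantum $\mathfrak{gl}_t$ over
$K$; see \cite{donkin}, as well as \cite{apw,lusztig,ryom} for (P4) and
\cite[\S6]{james} for (P3). Modules are weight modules, and unless an algebra
is specified otherwise, $\Ext$ is taken among integrable ones. Let $W$ be the
natural module, and let $L(\nu)$, $\Delta(\nu)$, $\nabla(\nu)$ be the simple,
Weyl and dual Weyl modules. For a composition $\nu$ put
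$S^\nu W=\bigotimes_iS^{\nu_i}W$ and $\Lambda^\nu W=\bigotimes_i\Lambda^{\nu_i}W$.
A partition $\nu$ is \emph{restricted} if $\nu_i-\nu_{i+1}<\ell$ for all $i\ge1$.

\begin{enumerate}
\item[(P1)] $\Ext$ over a generalized $q$-Schur algebra agrees with $\Ext$ among
integrable modules. Tensor products and restriction to Levi subalgebras
preserve $\Delta$- and $\nabla$-filtrations. Polynomial modules of degree
$<\ell$ are semisimple, hence tilting. The polynomial tilting modules are the
summands of sums of modules $\Lambda^\nu W$. For $|\nu|\le t$, the module
$S^\nu W$ is injective among polynomial modules, and
$\dim\Hom(M,S^\nu W)=\dim M_\nu$. It contains $\nabla(\nu)$ if $\nu$ is a
partition.
\item[(P2)] If $\nu^0,\nu^1$ are partitions and $\nu^0$ is restricted, then
$L(\nu^0+\ell\nu^1)\cong L(\nu^0)\otimes L(\ell\nu^1)$. All weights of
$L(\ell\nu^1)$ are divisible by $\ell$, and those of $L(\ell^c)$ are the
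permutations of $(\ell^c,0^{t-c})$, with multiplicity one. If $\nu$ is a
restricted partition of $j\le t$, then $(1^j)$ is a weight of $L(\nu)$.
\item[(P3)] For $t\ge\ell$ there is an exact sequence
\[
0\to\Delta(1^\ell)\to\Delta(2,1^{\ell-2})\to\dots\to\Delta(\ell)\to L(\ell)\to0.
\]
\item[(P4)] $\Delta(\lambda)$ is generated by a vector $v$ of weight $\lambda$
subject to $E_i^{(j)}v=0$ for $j>0$ and $F_i^{(j)}v=0$ for
$j>\langle\lambda,\alpha_i\rangle$. By Kempf's vanishing theorem,
$\Ext^*(\Delta(\lambda),M)$ equals $\Ext^*(\lambda,M)$ computed over the positive
Borel subalgebra. The same holds for a standard parabolic subalgebra and the
Weyl modules of its Levi subalgebra.
\end{enumerate}

\section{Mixed tensor space as a weight space}\label{sec:weight}
Let $\bG$ be quantum $\mathfrak{gl}_{r+s}$ over $K$, in the modified form with
weight idempotents $1_\mu$, and let $W$ be its natural module. Put
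$m=r+(n-1)s$ and $\hat T=\Lambda^m(V\otimes W)\otimes\det^{-s}$, where
$\det=\Lambda^nV$. We recall quantum skew Howe duality; see \cite[\S4.2]{ckm}
for the construction, and \cite[Ch.~4]{donkin}, \cite[Theorem~4]{brundan} for
arbitrary fields.

\begin{thm}\label{thm:howe}
$\bU$ and $\bG$ have commuting actions on $\hat T$. As a $\bU$-module,
$1_\mu\hat T\cong\Lambda^\mu V\otimes\det^{-s}$. As a $\bG$-module, $\hat T$ is
the sum of the $\Lambda^\nu W$ with $\nu\in\mathbb N^n$, $|\nu|=m$. The algebra
$\hat C=\End_\bU(\hat T)$ is the image of $\bG$. It is the generalized $q$-Schur
algebra for the weights in $\{0,\dots,n\}^{r+s}$ of sum $m$, and $\hat T$ is a
full tilting module for it.
\end{thm}

We write weights of $\bG$ in the form
\[
[\gamma,\eta]=(n-\eta_s,\dots,n-\eta_1,\gamma_1,\dots,\gamma_r).
\]
Let $X$ be the set of those with $\gamma\in\mathbb N^r$, $\eta\in\mathbb N^s$ and
$|\gamma|-|\eta|=r-s$. We call $|\eta|$ the \emph{depth}, and write $X_{\le s}$
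for the weights in $X$ of depth at most $s$. Since
$\Lambda^{n-j}V\cong\Lambda^jV^*\otimes\det$ and the tensor product is braided,
\[
1_{[\gamma,\eta]}\hat T\cong\Lambda^\gamma V\otimes\Lambda^\eta V^*.
\]
Put $e=\sum_{\mu\in X_{\le s}}1_\mu$, $T=e\hat T$ and $C=e\hat Ce=\End_\bU(T)$.
For $0\le k\le s$ let $\omega_k=[(1^{r-k}),(1^{s-k})]$, and put $f=1_{\omega_0}$.
Then $fT\cong Q$ and $fCf\cong B$.

Subtracting a positive root never lowers the depth. By the theory of idempotent
truncation \cite[Appendix]{donkin}, $C$ is therefore quasi-hereditary with full
tilting module $T$ and weight poset
\[
X^+=\{[\rho,\sigma]:\rho\vdash r-k,\ \sigma\vdash s-k,\ 0\le k\le s,\
\rho_1+\sigma_1\le n\}.
\]
Its simple and standard modules are $L_C(\lambda)=eL_\bG(\lambda)$ and
$\Delta_C(\lambda)=e\Delta_\bG(\lambda)$. The contravariant duality
$M\mapsto M^\circ$ of $\bG$ descends to $C$ and fixes $T$ and the simple modules.

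\begin{defn}
A finite dimensional $C$-module $M$ is \emph{singular} if $fM=0$. A weight
$[\gamma,\eta]$ is \emph{heavy} if some entry of $\gamma$ or $\eta$ is at least
$\ell$. A module is \emph{heavy} if all its weights are.
\end{defn}

The next lemma is a form of \cite[Theorem~A]{ce1}, which generalizes a theorem
of \cite{fk}. We include a proof of the version we need.

\begin{lem}\label{lem:double}
$d$ is the least $i$ such that $\Ext^i_C(M,T)\ne0$ for some singular module $M$,
or equivalently for some simple singular module. We have $d\ge1$. Moreover
$\Ext_C^*(M,T)\ne0$ for every $M\neq0$.
\end{lem}

\begin{proof}
The last claim holds because injective modules have finite resolutions by
tilting modules. Let $d'$ be the least $i$ in the statement. Every
$\Lambda^\gamma V\otimes\Lambda^\eta V^*$ occurring in $T$ is a quotient of $Q$,
so $T=CfT$. Hence $\Hom_C(T,M)=0$ for singular $M$, and $d'\ge1$ by duality.

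Let $P_\bullet$ be a projective resolution of the $B$-module $fT$, and let $Z$ be
the cone of $Cf\otimes_BP_\bullet\to T$. The homology of $Z$ is singular. For each
$C$-module $M$ there is an exact sequence, with $\Hom$ taken in the derived
category,
\[
\cdots\to\Hom(Z,M[i])\to\Ext^i_C(T,M)\to\Ext^i_B(fT,fM)\to\Hom(Z,M[i+1])\to\cdots.
\]
For singular $M$ it gives $\Hom(Z,M[i])\cong\Ext^i_C(M^\circ,T)$. So $Z$ is
acyclic if $d'=\infty$. Otherwise its lowest homology $H$ lies in degree $d'$,
and
\[
\Ext^{d'}_C(H,T)\cong\Hom(Z,H^\circ[d'])\cong\Hom_C(H,H^\circ)\ne0 .
\]
The groups $\Ext^a_C(H_b(Z),T)$ vanish if $a<d'$ or $b<d'$. Thus $\Hom(Z,T[j])$ is
zero for $j<2d'$ and nonzero for $j=2d'$. Taking $M=T$ in the exact sequence, we
get $\Ext^i_B(Q,Q)\cong\Hom(Z,T[i+1])$ for $i\ge1$. Hence $d=d'$.
\end{proof}

For $s\ge1$ let $\alpha=\varepsilon_s-\varepsilon_{s+1}$, with Chevalley
generators $E,F$. Note that $\langle[\gamma,\eta],\alpha\rangle=n-\gamma_1-\eta_1$.
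Let $\bL$ be the Levi subalgebra obtained by omitting $\alpha$, and let $\bP$ be
generated by $\bL$ and the $E^{(j)}$. The action of $\bP$ never raises the depth.
An $\bL$-module is viewed as a $\bP$-module on which the $E^{(j)}$, $j>0$, act as
zero. For $s=0$ we put $\bL=\bP=\bG$.

By the PBW theorem \cite[Part~VI]{lusztig}, $\bG$ is a free right $\bP$-module,
$\bG=\bN\otimes\bP$. Here $\bN$ is a subalgebra with a basis of ordered monomials
in divided powers $F_\beta^{(j)}$, where $\beta$ runs over the positive roots
outside $\bL$. Subtracting such a root from $[\gamma,\eta]$ adds $1$ to one entry
of $\gamma$ and to one entry of $\eta$.

Let $W_+$ be the natural module of the factor $\mathfrak{gl}_r$ of $\bL$, and
$W_-$ the dual of the natural module of the factor $\mathfrak{gl}_s$. Up to a
twist by the character $[\emptyset,\emptyset]$, which we suppress, an
$\bL$-module with weights in $X_{\le s}$ is polynomial of degree $\le r$ in $W_+$
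and of degree $\le s$ in $W_-$. So (P1) and (P2) apply to both factors. We write
$L_\bL[\rho,\sigma]=L(\rho)\boxtimes L(\sigma)$, and similarly for Weyl modules.

\begin{lem}\label{lem:singular}
If $\rho$ or $\sigma$ is not restricted, then $L_C[\rho,\sigma]$ is heavy and
singular. The only other simple singular module is
$L_0=L_C[\emptyset,\emptyset]$ in the case $r=s$, $\ell\mid n$.
\end{lem}

\begin{proof}
Let $\lambda=[\rho,\sigma]$ have depth $s-k$. We have
$L_\bG(\lambda)=\bN L_\bL(\lambda)$. If $\rho$ or $\sigma$ is not restricted, then
$L_\bL(\lambda)$ is heavy by (P2), and hence so is $L_\bG(\lambda)$. But
$\omega_0$ is not heavy.

If both are restricted, $\omega_k$ is a weight of $L_C(\lambda)$. Now $V$ is a
summand of $V\otimes V^*\otimes V$, and $K$ is a summand of $V\otimes V^*$ if
$[n]_q\ne0$. So $1_{\omega_k}T$ is a summand of $Q$ unless $k=r=s$ and
$\ell\mid n$. When it is a summand, $1_{\omega_k}\in CfC$ and
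$fL_C(\lambda)\ne0$. In the remaining case $\lambda=(n^s,0^r)$ is divisible by
$\ell$. Then so are all weights of $L_C(\lambda)$, which is therefore singular.
\end{proof}

\begin{lem}\label{lem:trivial}
Let $r=s$ and $\ell\mid n$. If $d<r$, then $\Ext^d_C(L_0,T)=0$. If $r<\ell$, then
$d=r$.
\end{lem}

\begin{proof}
Put $Y=V\otimes V^*$. Alternating sums of coevaluation maps give an exact complex
$Y^\bullet=(K\to Y\to Y^{\otimes2}\to\cdots)$. The map $V\to Y\otimes V$ is split
injective, so $Y^\bullet\otimes V$ is contractible. Since $Q$ has a tensor factor
$V^*$, the complex $\Hom_\bU(Y^\bullet,Q)$ is exact.

For $0\le j\le r$ let $P_j=\Hom_\bU(Y^{\otimes j},T)\cong C1_{\omega_{r-j}}$. These
form a complex of projective $C$-modules, and we have just seen that $H_j(P)$ is
singular for $j<r$. Moreover $\Hom_C(P_\bullet,T)$ is the truncation of
$Y^\bullet$ to degrees $\le r$. If $d<r$, the spectral sequence with terms
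$\Ext^a_C(H_b(P),T)$ and Lemma~\ref{lem:double} give
$\Ext^d_C(H_0(P),T)\cong H^d(Y^\bullet)=0$. Now $P_0$ maps onto $L_0$, and
$\Hom_C(P_1,L_0)=0$ by (P2). So $H_0(P)$ maps onto $L_0$ with singular kernel.
Hence $\Ext^d_C(L_0,T)=0$.

Let $r<\ell$. Then $L_0$ is the only simple singular module, so $d\ge r$. By (P1)
the radical of $\Delta_C(\lambda)$ lies in greater depth than $\lambda$. Induction
on $k$ shows that $\Ext^i_C(L_C(\lambda),T)=0$ for $i>k$ if $\lambda$ has depth
$s-k$. Thus $d\le r$ by Lemma~\ref{lem:double}.
\end{proof}

\section{Extensions over $\bL$ and $\bP$}\label{sec:levi}
The quantum symmetric algebra of a natural module has a PBW basis, so it is
Koszul \cite{priddy}. The degree $j$ part of its bar complex is thus a resolution
\begin{equation}\label{eq:bar}
0\to\Lambda^j\to I^0\to\dots\to I^{j-1}\to0,\qquad I^i=\bigoplus_\nu S^\nu,
\end{equation}
where $\nu$ runs over the compositions of $j$ into $j-i$ positive parts. Tensor
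products of these resolve the modules $\Lambda^\gamma$. The term of degree $i$ is
again a sum of modules $S^\nu$ with positive parts $\nu_a$ and
$\sum_a(\nu_a-1)=i$.

\begin{lem}\label{lem:levi}
Let $M$ be a heavy and $N$ a tilting $\bL$-module, with weights in $X_{\le s}$.
Then $\Ext^i_\bL(M,N)=0$ for $i<\ell-1$.
\end{lem}

\begin{proof}
We may take $N=\Lambda^\gamma W_+\boxtimes\Lambda^\eta W_-$. In degrees $i<\ell-1$
its injective resolution obtained from \eqref{eq:bar} involves only symmetric
powers of degree $<\ell$. By (P1), $M$ has no nonzero maps to these terms.
\end{proof}

\begin{lem}\label{lem:gap}
Let $\ell\ge3$. Let $\rho$ be a partition of size at most $t$ that is not
restricted, and $\nu$ a partition with $\nu_1\le\ell-2$. Then over quantum
$\mathfrak{gl}_t$ we have $\Ext^i(L(\rho),\nabla(\nu)\otimes\Lambda^\gamma)=0$ for
$i\le1$ and all $\gamma$.
\end{lem}

\begin{proof}
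First let $\gamma=\emptyset$. Every weight of $L(\rho)$ has an entry $\ge\ell$,
while the weights of $\nabla(\nu)$ have all entries $\le\ell-2$. So there are no
nonzero homomorphisms. In an extension of $L(\rho)$ by $\nabla(\nu)$, consider the
span of the weight spaces of the first kind. It is stable under $E_i$ and $F_i$,
which change entries by at most one, and hence under their divided powers of
order $<\ell$. Divided powers of order $\ge\ell$ produce an entry $\ge\ell$. So this
span is a submodule, and the extension splits.

Consequently the first two terms of the minimal polynomial injective resolution
of $\nabla(\nu)$ have restricted socle. By (P1) and (P2) they are summands of sums
of tensor powers of the natural module. Tensoring with the resolution of
$\Lambda^\gamma$, we obtain a resolution whose first two terms are summands of sums
of modules $S^\kappa$ with all $\kappa_a\le2<\ell$. The claim follows from (P1).
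\end{proof}

Let $\cA$ be the integrable $\bP$-module coinduced from the trivial $\bL$-module.
It has the same character as $\bN$. Write $\cA=\bigoplus_j\cA_j$, where $\cA_j$ is
the $\bL$-submodule with the character of $S^j(W_+\otimes W_-)$. Then $\cA_0=K$ is
a $\bP$-submodule, and we put $\bar\cA=\cA/\cA_0$.

\begin{lem}\label{lem:cauchy}
For $j\le s$ the $\bL$-module $\cA_j$ has a filtration with factors
$\nabla(\nu)\boxtimes\nabla(\nu)$, one for each partition $\nu$ of $j$.
\end{lem}

\begin{proof}
Take $c\ge j$, and twist $\nabla_\bG(c^s,0^r)$ by the character of $\bP$ that makes
its highest weight zero. Projection onto the highest weight space induces a
$\bP$-homomorphism to $\cA$. It is injective, since the highest weight line is the
only line stable under the positive Borel subalgebra. By the presentation in (P4)
the two characters agree in degrees $\le c$. So $\cA_j$ is an $\bL$-summand of
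the twisted dual Weyl module, and has a $\nabla$-filtration by (P1). The factors
are given by Cauchy's identity.
\end{proof}

Let $\mathcal P$ be the category of $\bP$-modules with weights in $X_{\le s}$.

\begin{lem}\label{lem:ss}
$\Ext$ groups in $\mathcal P$ agree with those among integrable $\bP$-modules. For
$M\in\mathcal P$ we have $\Ext^*_\bP(M,T)=\Ext^*_\bP(M,\hat T)$, and there is a
spectral sequence
\begin{equation}\label{eq:ss}
E_1^{a,b}=\Ext^b_\bL(M,\bar\cA^{\otimes a}\otimes T)\Longrightarrow
\Ext^{a+b}_\bP(M,T).
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be an integrable $\bP$-module with weights in $X$. Coinduction from $\bL$
is exact, and by the tensor identity it sends $N$ to $\cA\otimes N$. Hence
$\Ext^*_\bP(M,\cA\otimes N)=\Ext^*_\bL(M,N)$. Splicing copies of
$0\to K\to\cA\to\bar\cA\to0$ gives a resolution of $N$ with terms
$\cA\otimes\bar\cA^{\otimes a}\otimes N$, and so a spectral sequence
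\eqref{eq:ss} with $N$ in place of $T$. Only the parts of depth $\le s$ contribute
to $E_1$, so $T$ and $\hat T$ give the same groups. Truncating the resolution at
depth $s$ gives the corresponding spectral sequence in $\mathcal P$. By (P1) it has
the same $E_1$-term.
\end{proof}

Together with (P4) this gives
\begin{equation}\label{eq:kempf}
\Ext^i_\bP(\Delta_\bL(\lambda),T)=\Ext^i_\bG(\Delta_\bG(\lambda),\hat T)=0
\qquad(\lambda\in X^+,\ i>0).
\end{equation}

\section{The map $\tC\to C$}\label{sec:cover}
Let $\bar\bG$ be the quotient of $\bG$ by the ideal generated by the $1_\mu$ with
$\mu\notin X$, and put $\tC=e\bar\bG e$. The weights of $\hat T$ lie in $X$, so there
is a surjection $\tC\to C$. Every $\tC$-module restricts to an object of
$\mathcal P$.

For $M\in\mathcal P$ the module $\bG\otimes_\bP M=\bN\otimes M$ has its weights in
$X$. We put $\Ind M=e(\bG\otimes_\bP M)$. This is an exact functor from
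$\mathcal P$ to $\tC$-modules, left adjoint to restriction. By
Lemma~\ref{lem:ss},
\begin{equation}\label{eq:adj}
\Ext^*_{\tC}(\Ind M,T)\cong\Ext^*_\bP(M,T).
\end{equation}
If $M$ is heavy, then so is $\Ind M$. If $M$ is concentrated in depth $s$, then
$\Ind M=M$. Let
\[
\Pi=\{[\rho,\sigma]\in X^+:\ |\sigma|+(n-\rho_1-\sigma_1)<s\}.
\]
An element of $\Pi$ has depth $s-k$ with $k\ge1$, and satisfies
$n+1\le\rho_1+\sigma_1+k\le r+s-k$. So $\Pi$ is empty if $s=0$ or $r+s\le n+1$.

\begin{lem}\label{lem:weyl}
Let $\lambda=[\rho,\sigma]\in X^+$.
\begin{enumerate}
\item[(a)] $\Ext^1_{\tC}(\Delta_C(\lambda),T)=0$.
\item[(b)] If $\lambda\notin\Pi$, then $\Ext^i_{\tC}(\Delta_C(\lambda),T)=0$ for all
$i>0$.
\item[(c)] If $|\sigma|=s-1$ and $\rho_1+\sigma_1=n$, then
$\Ext^2_{\tC}(\Delta_C(\lambda),T)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the exact sequence
$0\to J\to\Ind\Delta_\bL(\lambda)\to\Delta_C(\lambda)\to0$. By \eqref{eq:kempf} and
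\eqref{eq:adj}, the middle term has no higher extensions with $T$. By (P4), $J$ is
generated by the vectors $F^{(j)}v$ with
$\langle\lambda,\alpha\rangle<j\le s-|\sigma|$, where $v$ is the highest weight
vector. (For $s=0$ we have $J=0$.) If $\lambda\notin\Pi$ there are no such $j$,
which proves (b).

For (a) it suffices to show that $\Hom_{\tC}(J,T)=0$. Given $\varphi\ne0$, choose
$j$ minimal with $w=\varphi(F^{(j)}v)\neq0$. For $i>0$ the vector
$E^{(i)}F^{(j)}v$ lies in $J$ and is a multiple of $F^{(j-i)}v$, or is zero. Hence
$E^{(i)}w=0$. But $w$ has negative weight $\langle\lambda,\alpha\rangle-2j$ for
$\alpha$, which is impossible in the finite dimensional module $\hat T$.

In case (c), $J$ is concentrated in depth $s$ and generated by the highest weight
vector $Fv$. So it is a quotient of $\Delta_\bL(\lambda-\alpha)$. Weyl's formula
expresses the character of $\Delta_\bG(\lambda)$ as an alternating sum of the
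characters of the modules $\bN\otimes\Delta_\bL(x\cdot\lambda)$, over minimal coset
representatives $x$. Only $x\cdot\lambda=\lambda$ and $x\cdot\lambda=\lambda-\alpha$
have depth $\le s$. Hence $J\cong\Delta_\bL(\lambda-\alpha)$. By \eqref{eq:adj} and
(P4),
\[
\Ext^2_{\tC}(\Delta_C(\lambda),T)\cong\Ext^1_{\tC}(J,T)\cong
\Ext^1_{\bG^+}(\lambda-\alpha,\hat T),
\]
where $\bG^+$ is the positive Borel subalgebra.

Let $0\to\lambda\to D\to\lambda-\alpha\to0$ be the two-dimensional $\bG^+$-module on
which $E$ acts nontrivially. As $\hat T$ is a full tilting module, there is a
nonzero $\bG^+$-map $\lambda\to\hat T$. An extension of it to $D$ would give a
nonzero vector of weight $-2$ for $\alpha$, killed by all $E^{(i)}$ with $i\ge2$.
This vector would generate a finite dimensional module for quantum
$\mathfrak{sl}_2$ having the weight $-2$ but not the weight $2$, which is
impossible. So the last group above is nonzero.
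\end{proof}

\begin{thm}\label{thm:compare}
Let $H=\Ext^2_{\tC}(C,T)$, and let $M$ be a $C$-module.
\begin{enumerate}
\item[(a)] $\Ext^i_C(M,T)\cong\Ext^i_{\tC}(M,T)$ for $i\le1$, and there is an exact
sequence
\[
0\to\Ext^2_C(M,T)\to\Ext^2_{\tC}(M,T)\to\Hom_C(M,H)\to\Ext^3_C(M,T).
\]
\item[(b)] If $\Pi=\emptyset$, or if $\lambda\in X^+$ has depth $s$, then
$\Ext^*_C(L_C(\lambda),T)\cong\Ext^*_{\tC}(L_C(\lambda),T)$. For $\lambda$ of depth
$s$, both are equal to $\Ext^*_\bP(L_\bL(\lambda),T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $C$ has a $\Delta$-filtration, $\Ext^1_{\tC}(C,T)=0$ by
Lemma~\ref{lem:weyl}(a). So (a) follows from the change of rings spectral sequence
$\Ext^a_C(M,\Ext^b_{\tC}(C,T))\Rightarrow\Ext^{a+b}_{\tC}(M,T)$.

In (b) no weight $\mu\le\lambda$ lies in $\Pi$. By Lemma~\ref{lem:weyl}(b), the
natural map $\Ext^*_C(M,T)\to\Ext^*_{\tC}(M,T)$ is bijective for
$M=\Delta_C(\mu)$ with $\mu\le\lambda$. By induction and the five lemma it is
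bijective for $M=L_C(\mu)$ as well. The last statement is \eqref{eq:adj}.
\end{proof}

\section{Lower bounds for $d$}\label{sec:lower}

\begin{lem}\label{lem:smalls}
If $s<\ell$ and $M$ is a heavy $\tC$-module, then $\Ext^i_{\tC}(M,T)=0$ for
$i<\ell-1$.
\end{lem}

\begin{proof}
The $\bL$-modules $T$ and $\cA_j$, $j<\ell$, are tilting by (P1). Hence so is the
part of depth $\le s$ of $\bar\cA^{\otimes a}\otimes T$. Lemma~\ref{lem:levi},
\eqref{eq:ss} and \eqref{eq:adj} give $\Ext^i_{\tC}(\Ind M,T)=0$ for $i<\ell-1$.
The kernel of $\Ind M\to M$ is again heavy, so the claim follows by induction on
$i$.
\end{proof}

For $s\ge\ell$ the modules $\cA_j$ are no longer all tilting, and we need a finer
invariant. Define the \emph{charge} of a weight $[\gamma,\eta]$ to be
\[
\sum_a\lfloor\gamma_a/\ell\rfloor-\sum_a\lfloor\eta_a/\ell\rfloor .
\]
A weight of nonzero charge is heavy.

\begin{lem}\label{lem:charge}
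Let $\ell\ge3$. Let $M$ be an $\bL$-module with weights in $X_{\le s}$, all of
nonzero charge. Then $\Hom_\bL(M,\bar\cA^{\otimes a}\otimes T)=0$ for all $a$.
Moreover $\Ext^i_{\tC}(M',T)=0$ for $i\le1$ and every quotient $M'$ of $\Ind M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cauchy} and (P1), the part of depth $\le s$ of
$\bar\cA^{\otimes a}\otimes T$ has a filtration whose factors embed in sums of
modules
\[
(S^\nu W_+\otimes W_+^{\otimes x})\boxtimes(S^\nu W_-\otimes W_-^{\otimes y}).
\]
The weight $[(\nu,1^x),(\nu,1^y)]$ has charge zero, so the first claim follows from
(P1). By Lemma~\ref{lem:levi}, \eqref{eq:ss} and \eqref{eq:adj}, we then have
$\Ext^i_{\tC}(\Ind M,T)=0$ for $i\le1$. The kernel of $\Ind M\to M'$ is heavy, so
it has no nonzero maps to $T$ by Lemma~\ref{lem:levi}. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:smalln}
Let $n\le2\ell-2$ and $\lambda=[\rho,\sigma]\in X^+$, where $\rho$ or $\sigma$ is
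not restricted. Then $\Ext^i_{\tC}(L_C(\lambda),T)=0$ for $i<\min(3,\ell-1)$.
\end{lem}

\begin{proof}
For $\ell=2$ this is Lemma~\ref{lem:levi}, so let $\ell\ge3$. By hypothesis
$\lambda_{s+c}-\lambda_{s+c+1}\ge\ell$ for some $c\neq0$. Thus
$\lambda=\lambda^0+(\ell^{s+c},0^{r-c})$, where $\lambda^0$ is dominant with entries
between $0$ and $n-\ell\le\ell-2$. By (P2), every weight of $L=L_\bG(\lambda)$ has
the form $[\gamma^0+\ell\gamma^1,\eta^0+\ell\eta^1]$, where the entries of
$\gamma^0,\eta^0$ lie between $0$ and $\ell-2$ and $|\gamma^1|-|\eta^1|=c$. In
particular all these weights have charge $c$. Lemma~\ref{lem:charge}, applied to
$M=L_\bL(\lambda)$, settles the degrees $i\le1$.

Now let $\ell\ge4$, and let $J$ be the kernel of $\bG\otimes_\bP M\to L$. It remains
to show that $\Ext^1_{\tC}(eJ,T)=0$ and $\Ext^2_\bP(M,T)=0$.

Let $\bN_+$ be the augmentation ideal of $\bN$. The module $\bG\otimes_\bP M$ is
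free over $\bN$, and $L/\bN_+L=M$. Hence $J/\bN_+J\cong\Tor_1^\bN(K,L)$, which as a
graded space is a subquotient of $(\bN_+/\bN_+^2)\otimes L$. Since
$F_\beta F_\beta^{(j-1)}=[j]_qF_\beta^{(j)}$, the space $\bN_+/\bN_+^2$ is spanned by
the $F^{(j)}_\beta$ with $j=1$ or $\ell\mid j$. Subtracting such a $j\beta$ from a
weight of $L$ preserves the charge; for $j=1$ this is because the entries of
$\gamma^0,\eta^0$ are at most $\ell-2$. So all weights of $J/\bN_+J$ have charge
$c$.

Let $J_j\subseteq J$ be the submodule generated by the vectors of depth $\le j$.
Then $J_j/J_{j-1}$ is generated by its part $M_j$ of depth $j$. This part is killed
by the $E^{(i)}$, $i>0$, and it has the same weights as the depth $j$ part of
$J/\bN_+J$. Thus $eJ$ is filtered by quotients of the modules $\Ind M_j$, $j\le s$,
and $\Ext^1_{\tC}(eJ,T)=0$ by Lemma~\ref{lem:charge}.

Finally consider \eqref{eq:ss} for $M$. We have $E_1^{0,2}=0$ by
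Lemma~\ref{lem:levi}, and $E_1^{2,0}=0$ by Lemma~\ref{lem:charge}. By
Lemma~\ref{lem:cauchy}, the vanishing of $E_1^{1,1}$ follows from that of
\[
\Ext^1_\bL\bigl(L(\rho)\boxtimes L(\sigma),\,
(\nabla(\nu)\otimes\Lambda^\gamma)\boxtimes(\nabla(\nu)\otimes\Lambda^\eta)\bigr)
\]
for all $\nu,\gamma,\eta$. Suppose that $\rho$ is not restricted; the other case is
symmetric. Then $\sigma_1\le n-\ell\le\ell-2$. The factors $\nabla(\kappa)$ of
$\nabla(\nu)\otimes\Lambda^\eta$ satisfy $\kappa_1\ge\nu_1$, and
$\Ext^*(L(\sigma),\nabla(\kappa))=0$ unless $\kappa\trianglelefteq\sigma$. By the
K\"unneth formula we may therefore assume $\nu_1\le\ell-2$. Then
Lemma~\ref{lem:gap} applies to the first factor.
\end{proof}

\begin{cor}\label{cor:lower}
Let $r\ge\ell$.
\begin{enumerate}
\item[(a)] If $s<\ell$ or $n\le2\ell-2$, then $d\ge\min(3,\ell-1)$.
\item[(b)] If $s<\ell$, and $s=0$ or $r=\ell$ or $r+s\le n+1$, then $d\ge\ell-1$.
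\end{enumerate}
\end{cor}

\begin{proof}
We use Lemmas~\ref{lem:double} and~\ref{lem:singular}. In (a), the heavy simple
modules are covered by Lemmas~\ref{lem:smalls} and~\ref{lem:smalln} together with
Theorem~\ref{thm:compare}(a). The module $L_0$ is covered by
Lemma~\ref{lem:trivial}, since $r\ge\ell$.

In (b) we have $r\neq s$, so all simple singular modules are heavy. If $r=\ell$,
they have $\rho=(\ell)$ and hence depth $s$. In the other cases $\Pi=\emptyset$. Now
apply Lemma~\ref{lem:smalls} and Theorem~\ref{thm:compare}(b).
\end{proof}

\section{Upper bounds for $d$}\label{sec:upper}

\begin{lem}\label{lem:upperl}
Let $r\ge\ell$. If $n\ge\ell+2$, or if $s=0$ and $n>\ell$, then $d\le\ell-1$.
\end{lem}

\begin{proof}
By (P2) the module $M=(\Lambda^{r-\ell}W_+\otimes L(\ell))\boxtimes\Lambda^sW_-$ is
simple and heavy, of depth $s$. By (P3) and (P1) it has a resolution of length
$\ell-1$ by modules filtered by $\Delta_\bL[\rho,(1^s)]$ with $\rho_1\le\ell+1$. The
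hypothesis on $n$ ensures that all these weights lie in $X^+$, as does the highest
weight of $M$. By \eqref{eq:kempf} and Theorem~\ref{thm:compare}(b),
$\Ext^i_C(M,T)=0$ for $i\ge\ell$. By Lemma~\ref{lem:double} this group is nonzero
for some $i$.
\end{proof}

\begin{lem}\label{lem:upper3}
Let $\ell\ge4$, $s\ge1$, $r>\ell$ and $r+s\ge n+2$. Assume that $s<\ell$ or
$n\le2\ell-2$. Assume also that $n\ge\ell+2$ or $r+s=n+2$. Then $d\le3$.
\end{lem}

\begin{proof}
If $s=1$, put $j=n$ and $\sigma=\emptyset$. If $s\ge2$, put $j=\min(r-1,n-1)$ and
$\sigma=(n-j,1^{s-1-n+j})$. In both cases put $\rho=(j,1^{r-1-j})$ and
$\lambda=[\rho,\sigma]$. Then $\lambda\in X^+$ has depth $s-1$, and
$\rho_1+\sigma_1=n$. Either $\rho=(r-1)$, or $j\ge n-1\ge\ell+1$. So $\rho$ is not
restricted.

We claim that $\lambda$ is minimal in $\Pi$. Let $\mu=[\rho',\sigma']\in\Pi$ with
$\mu\le\lambda$. Its depth is at least $s-1$. The definition of $\Pi$ then forces
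depth $s-1$ and $\rho'_1+\sigma'_1=n$. Since the depths agree, we have
$\rho'\trianglelefteq\rho$ and $\sigma'\trianglelefteq\sigma$, so $\rho'_1=\rho_1$
and $\sigma'_1=\sigma_1$. A hook is the least partition with given size and first
part. Hence $\mu=\lambda$.

By Theorem~\ref{thm:compare}(a) we have
$\Hom_C(\Delta_C(\mu),H)\cong\Ext^2_{\tC}(\Delta_C(\mu),T)$ for all $\mu\in X^+$. By
Lemma~\ref{lem:weyl} this is nonzero for $\mu=\lambda$, and zero for
$\mu\notin\Pi$. Let $L_C(\mu)$ be a simple submodule of the image of a nonzero map
$\Delta_C(\lambda)\to H$. Then $\mu\le\lambda$ and $\mu\in\Pi$, so $\mu=\lambda$.
Thus $\Hom_C(L_C(\lambda),H)\ne0$.

On the other hand $\Ext^2_{\tC}(L_C(\lambda),T)=0$, by Lemma~\ref{lem:smalls}
or~\ref{lem:smalln}. Theorem~\ref{thm:compare}(a) now shows that
$\Ext^3_C(L_C(\lambda),T)\neq0$.
\end{proof}

\begin{lem}\label{lem:upper1}
Let $s\ge\ell$. If $n\ge2\ell+2$, or if $r=s=\ell$ and $n\ge2\ell$, then $d=1$.
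\end{lem}

\begin{proof}
The weights of $L_\bG(\ell^s,0^r)$ are the permutations of its highest weight. Take
the $\bP$-submodule spanned by the highest weight vector $v$ and the weight spaces
with exactly one entry $\ell$ among the last $r$ places. Twist it so that $v$ has
weight zero. This gives an exact sequence of $\bP$-modules
\[
0\to Kv\to D\to L(\ell)\boxtimes L(\ell)\to0,
\]
and a vector $x\in D$ of weight $-\ell\alpha$ with $E^{(\ell)}x=v$.

Let $M=\Lambda^{r-\ell}W_+\boxtimes\Lambda^{s-\ell}W_-=\Delta_\bL(\omega_\ell)$.
Tensoring with $M$ gives an exact sequence $0\to M\to D\otimes M\to M'\to0$. By
(P2), $M'$ is a heavy simple $\bL$-module of depth $s$. Its highest weight lies in
$X^+$ by the hypothesis on $n$. As $T$ is a full tilting module, there is a nonzero
$\bP$-homomorphism $M\to T$.

Any $\bP$-homomorphism $D\otimes M\to T$ vanishes on the part of depth $s$, by
Lemma~\ref{lem:levi}. For a weight vector $y\in M$, the vector
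$E^{(\ell)}(x\otimes y)$ is a nonzero multiple of $v\otimes y$. So such a
homomorphism also vanishes on $M$. Hence our map $M\to T$ does not extend to
$D\otimes M$, and $\Ext^1_\bP(M',T)\ne0$. By Theorem~\ref{thm:compare}(b) and
Lemma~\ref{lem:double}, $d=1$.
\end{proof}

\begin{lem}\label{lem:corner}
If $r=s=\ell$ and $\ell+2\le n<2\ell$, then $d=2\ell+1-n$.
\end{lem}

\begin{proof}
The simple singular modules are the $L(\ell)\boxtimes L(\sigma)$ with
$\sigma\vdash\ell$ and $\sigma_1\le n-\ell$, together with their mirror images, for
which the computation is the same. They have depth $s$, so by
Theorem~\ref{thm:compare}(b) we may work over $\bP$. The set of these $\sigma$ is
closed under going down in the dominance order. Hence the least degree of a nonzero
extension with $T$ does not change if we use the modules
$M=L(\ell)\boxtimes\Delta(\sigma)$ instead.

The part of depth $\ell$ of $\bar\cA^{\otimes a}\otimes T$ is tilting over $\bL$,
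except that for $a=1$ it has in addition one summand $\cA_\ell$. This comes from the
one-dimensional part of $T$ of depth zero. By \eqref{eq:ss} and
Lemmas~\ref{lem:levi} and~\ref{lem:cauchy}, for $1\le i\le\ell-2$ we get
\[
\Ext^i_\bP(M,T)\cong\Ext^{i-1}_\bL(M,\cA_\ell)\cong\Ext^{i-1}(L(\ell),\nabla(\sigma)).
\]
By (P3) this is nonzero precisely for $\sigma=(\ell-i+1,1^{i-1})$. Such a $\sigma$
is allowed if and only if $i\ge2\ell+1-n$. This proves the claim for $n>\ell+2$. For
$n=\ell+2$ it shows that $d\ge\ell-1$, and equality holds by
Lemma~\ref{lem:upperl}.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) All partitions occurring in $X^+$ are restricted. So the claim follows from
Lemmas~\ref{lem:double}, \ref{lem:singular} and~\ref{lem:trivial}.

(b) For $n>\ell$ use Corollary~\ref{cor:lower}(b) and Lemma~\ref{lem:upperl}. Let
$n=\ell$. A partition $\rho$ of $r$ with $\rho_1\le\ell$ is restricted unless
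$\rho=(\ell^c)$, where $r=c\ell$. So $d=\infty$ if $\ell\nmid r$. Otherwise
$L(\ell^c)$ is the only simple singular module. Resolve $T$ by tensor products of
the complexes \eqref{eq:bar}. By (P1) and (P2), $L(\ell^c)$ maps nontrivially to
$S^\nu W$, for $\nu$ with positive parts, only if $\nu=(\ell^c)$. This term occurs
only in degree $c(\ell-1)$. By Lemma~\ref{lem:double}, $d=c(\ell-1)$.

(c) The first case follows from Corollary~\ref{cor:lower}(b) and
Lemma~\ref{lem:upperl}. In the second and fourth cases the lower bound is
Corollary~\ref{cor:lower}(a). The upper bound is Lemma~\ref{lem:upper3} if
$\ell\ge4$, and Lemma~\ref{lem:upperl} otherwise; note that the hypotheses of the
fourth case force $\ell\ge4$ and $r+s\ge n+2$. The third and fifth cases are
Lemmas~\ref{lem:upper1} and~\ref{lem:corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $r<\ell$ use Theorem~\ref{thm:exact}(a). For $r\ge\ell$, the inequality
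$d\ge\delta$ follows from Corollary~\ref{cor:lower} and Lemma~\ref{lem:double}. If
$0<s<\ell<r$ and $\ell\ge4$, equality holds for $n=r+s-2$ by
Lemma~\ref{lem:upper3}. In the other cases it holds for large $n$, by
Lemmas~\ref{lem:upperl} and~\ref{lem:upper1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Over $\mathbb Z[q,q^{-1}]$, the representation
$\mathfrak B^n_{r,s}(q)\to\End(Q)$ is a map of free modules of finite rank. By
Theorem~\ref{thm:dds} it has the same rank over every residue field. So its cokernel
is projective. Hence its image $B$ is finitely generated projective, and its
formation commutes with base change.

Over $R$, the groups $\Ext^i_B(Q,Q)$ are therefore computed by the bar complex
$\Hom_R(B^{\otimes i}\otimes Q,Q)$. This is a complex of finitely generated
projective $R$-modules that commutes with base change. Such a complex is exact in a
given degree if it is exact there modulo every maximal ideal, as one sees by
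localizing and applying Nakayama's lemma. This gives the vanishing, and degree zero
is Theorem~\ref{thm:dds}.
\end{proof}

\begin{rem}\label{rem:open}
Theorem~\ref{thm:exact} leaves two families undecided. The first is
$n\in\{\ell,\ell+1\}$ with $s\ge1$ and $r\ge\ell$. Here Corollary~\ref{cor:lower} and
Lemma~\ref{lem:double} give $d\ge\min(3,\ell-1)$, and by Lemma~\ref{lem:singular},
$d=\infty$ if and only if $n=\ell$ and $\ell\nmid r-s$. The second is
$|n-2\ell|\le1$ and $n\ge\ell+2$, with $s\ge\ell$ and $r>\ell$. Here
$1\le d\le\ell-1$ by Lemma~\ref{lem:upperl}. We have not determined $d$ in general
for these two families.
\end{rem}

\end{document}
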